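\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{pf}{\par\smallskip\noindent\textbf{Proof }}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Switching classes with logarithmic motion\\
contain graphs with trivial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron and Spiga proved that, with finitely many exceptions, a non-trivial
switching class with primitive automorphism group contains a graph with no
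non-identity automorphism. The \emph{motion} of a switching class is the least
number of vertices moved by a non-identity automorphism of the class; for
the classes they consider, it is at least $(\sqrt n-1)/2$, where $n$ is the
number of vertices.

We remove the assumptions of primitivity and transitivity, and find how much
motion is needed. For large $n$, motion $2\log_2n-2\log_2\log_2n+40$ guarantees
a graph with trivial group, and this is best possible apart from the constant
$40$. Motion $(4+\varepsilon)\log_2n$ guarantees that almost every graph in the
class has trivial group, and the constant $4$ is best possible.
\end{abstract}

\section{Introduction}

The \emph{motion}, or minimal degree, of a permutation group is the least number
of points moved by a non-identity element (infinite, if the group is trivial).
The motion of a switching class is that of its automorphism group. All
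logarithms are to base $2$. Our main result is the following.

\begin{theorem}\label{main}
Let $\cS$ be a switching class of graphs on $n$ vertices.
\begin{enumerate}\itemsep0pt
\item If $n$ is sufficiently large and $\cS$ has motion at least
\[2\log n-2\log\log n+40,\]
then some graph in $\cS$ has trivial automorphism group.
\item If $\varepsilon>0$, $n$ is sufficiently large in terms of $\varepsilon$,
and $\cS$ has motion at least $(4+\varepsilon)\log n$, then the proportion of
graphs in $\cS$ with non-trivial automorphism group is at most
$n^{-\varepsilon/5}$.
\end{enumerate}
Both bounds are sharp, even for classes with transitive automorphism groups:
{\rm(a)} fails if $40$ is replaced by a negative constant, and there are classes
of motion $(4-o(1))\log n$ in which almost every graph has a non-trivial
automorphism.
\end{theorem}

Cameron and Spiga~\cite{cs} obtained the conclusion of (a) when $\Aut(\cS)$ is
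primitive and is not the symmetric group, with six exceptions up to
complementation. Such a group has motion at least $(\sqrt n-1)/2$. So, for
large $n$, Theorem~\ref{main} contains their theorem and strengthens its
conclusion from one graph to almost all. We have not computed how large $n$ must
be, and so we do not recover their list of exceptions. Their examples showing
that primitivity cannot simply be dropped, the classes of complete multipartite
graphs, have motion $2$.

Sections~\ref{context} and~\ref{switching} describe earlier work, fix notation
and give the examples showing sharpness. Section~\ref{groups} contains the group
theory. Section~\ref{columns} deals with automorphisms resembling those of the
examples, Section~\ref{counting} counts the others, and Section~\ref{finish}
completes the proof. The Classification of Finite Simple Groups is not used.

\section{Permutation groups and motion}\label{context}

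Cameron, Neumann and Saxl~\cite{cns} showed that all but finitely many primitive
groups, other than symmetric and alternating groups, admit a subset with
trivial setwise stabiliser. Seress~\cite{seress} listed the exceptions, and
Cameron~\cite{regorbs} showed that almost every subset will do. The counting
argument behind these results is often stated as the \emph{Motion Lemma}
of Russell and Sundaram~\cite{rs}: if $G$ has motion greater than $2\log|G|$,
then some subset has trivial stabiliser.

Without primitivity, $\log|G|$ can be linear in the degree $n$ even when the
motion is large. Kempe, Pyber and Shalev~\cite{kps} proved that motion at least
$\log n$ implies $|G|\le2^{10n}$, and noted that linear codes show an
exponential bound to be necessary. Babai~\cite{tucker} proved that a connected
locally finite graph with infinite motion has a set of vertices with trivial
stabiliser. For finite graphs, our proof replaces the order of the group in the
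Motion Lemma by the number of vertices.

\begin{cor}\label{colour}
Let $\Delta$ be a graph on $n$ vertices, with $n$ large. If $\Aut(\Delta)$ has
motion at least $2\log n-2\log\log n+41$, then some set of vertices has trivial
stabiliser in $\Aut(\Delta)$. If the motion is at least $(4+\varepsilon)\log n$,
for fixed $\varepsilon>0$, then almost every set does.
\end{cor}

A transitive group is \emph{semiprimitive} if each normal subgroup is transitive
or semiregular; this includes primitive and quasiprimitive groups. Morgan,
Praeger and Rosa~\cite{mpr}, extending work of Babai~\cite{babai81}, showed that
a semiprimitive group of degree $n$ not containing $A_n$ has motion at least
$(\sqrt n-1)/2$. For $n\ge5$, a switching class admitting $A_n$ admits $S_n$.
So Theorem~\ref{main}(b) gives:

\begin{cor}
If $\Aut(\cS)$ is semiprimitive and is not $S_n$, then the proportion of graphs
in $\cS$ with trivial automorphism group tends to $1$ as $n\to\infty$.
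\end{cor}

We shall quote two results on permutation groups.
\begin{itemize}\itemsep0pt
\item For large $d$, a primitive group of degree $d$ not containing $A_d$ has a
base of size at most $4\sqrt d\log d$ (Babai~\cite{babai81,babai82}; see
also~\cite{mpr}).
\item A soluble group of degree $d\ge3$ has at most $3^{(d-1)/2}$ conjugacy
classes (Kov\'acs and Robinson~\cite{kr}). So $3^{d/2}$ is a bound for all $d$.
\end{itemize}

Permutations act on the right, and $\supp(g)$ is the set of points moved by $g$.
We write $H_{(A)}$ for the pointwise stabiliser of $A$, $H^A$ for the group
induced on an invariant set $A$, $\Fit(H)$ for the Fitting subgroup, $H^*$ for
the last term of the lower central series, and $k(H)$ for the number of
conjugacy classes.

\section{Switching}\label{switching}

We regard a graph on $\Omega$ as an $\mathbb{F}_2$-valued function on pairs, and
a subset of $\Omega$ as its characteristic function. \emph{Switching} $\Gamma_0$
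with respect to $X$ gives the graph
\[\Gamma(x,x')=\Gamma_0(x,x')+X(x)+X(x'),\]
and these graphs form the \emph{switching class} $\cS$ of $\Gamma_0$. The triples
containing an odd number of edges are the same for all graphs in $\cS$. They form
a \emph{two-graph}, whose automorphism group is $\Aut(\cS)$. For each vertex $v$
there is a unique graph $\Delta_v\in\cS$ in which $v$ is isolated, and it is
preserved by the stabiliser of $v$. See Seidel~\cite{seidel} for these facts.

\paragraph{Example}
Let $\Gamma_0$ be the grid with $k$ rows and $r$ columns, where $r>k\ge10$; two
vertices are adjacent if they share a row or a column. (Its asymmetric
colourings are studied in~\cite{fi}.) The number of other vertices adjacent to
exactly one of two given vertices is $2(k-1)$ if they share a row, $2(r-1)$ if
they share a column, and $2(k+r-4)$ otherwise. These numbers are distinct and
less than $(kr-2)/2$, so they can be read from the two-graph. Hence
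$\Aut(\cS)=S_k\times S_r$, which is transitive and has motion $2k$.

If $X$ meets two columns in the same set of rows, then interchanging these
columns is an automorphism of $\Gamma$. When $r=2^k+1$ this happens for every
$X$, and $2k=2\log n-2\log\log n+o(1)$. When $r=k\lceil2^{k/2}\rceil$ it
happens with probability at least $1-\exp(-\binom r22^{-k})\to1$, and
$2k=(4-o(1))\log n$. This proves the last assertion of Theorem~\ref{main}.

\medskip

From now on, $G$ is either $\Aut(\cS)$ or the stabiliser of a vertex in
$\Aut(\cS)$; the second possibility is included for Corollary~\ref{colour}. In
either case $G$ is \emph{$3$-closed}: a permutation which agrees on each triple
with some element of $G$ belongs to $G$. We assume that $G$ has motion at least
the integer $\mu$, where
\begin{equation}\label{range}
2\log n-2\log\log n+40\le\mu\le(\log n)^2,
\end{equation}
and that $n$ is large. All $o(\cdot)$ terms are uniform as $n\to\infty$.

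Choose $X$ uniformly at random, so that $\Gamma$ is uniform in $\cS$. For
$g\in G$ there is a function $a_g$, unique up to adding a constant, with
$\Gamma_0(x,x')+\Gamma_0(x^g,{x'}^g)=a_g(x)+a_g(x')$. Then $g\in\Aut(\Gamma)$ if and
only if
\begin{equation}\label{test}
X(x)+X(x^g)+a_g(x)
\end{equation}
is independent of $x$. If we normalise by $a_g(v)=0$, then
$a_g(x)=\Gamma_0(x,v)+\Gamma_0(x^g,v^g)$ for $x\ne v$. If $g$ has fixed points,
then $a_g$ is constant on them and we take this constant to be $0$; the
condition is then that (\ref{test}) vanishes on $\supp(g)$. The linear forms
$X(x)+X(x^g)$, for $x$ in a set containing no complete cycle of $g$, are
independent.

Call $g\in G$ \emph{basic} if it has prime order and either it has no fixed
point, or no restriction of $g$ to a non-empty proper invariant subset of
$\supp(g)$, extended by the identity, lies in $G$.

\begin{lemma}\label{basic}
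If $G\cap\Aut(\Gamma)\ne1$, then this group contains a basic element. If $g\in G$
has prime order $p$ and moves $s$ points, then the event $g\in\Aut(\Gamma)$
depends only on $X\cap\supp(g)$ and has probability at most $2^{1-(1-1/p)s}$.
\end{lemma}

\begin{pf}
Take $g\in G\cap\Aut(\Gamma)$ of prime order with smallest support. If $g$ has a
fixed point and a restriction $h$ of $g$ lies in $G$, then $a_h=a_g$ on
$\supp(h)$, so $h\in\Aut(\Gamma)$. Hence $g$ is basic. The rest follows
from~(\ref{test}).
\end{pf}

\section{Groups with large motion}\label{groups}

The lemmas of this section show that a group with large motion is close to being
nilpotent, and that nilpotent subgroups of $G$ are small. Part (a) of the first
is well known.

\begin{lemma}\label{nil}
Let $L$ be a nilpotent permutation group on a non-empty set $A$, whose orbits
have length at most $\lambda$. Then
\begin{enumerate}\itemsep0pt
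\item $|L|\le2^{|A|-1}$;
\item for $0\le i\le|A|$, some $i$-subset $I$ of $A$ satisfies
$|L:L_{(I)}|\le\lambda2^i$.
\end{enumerate}
\end{lemma}

\begin{pf}
We use induction. If $L$ is transitive and $|A|>1$, it permutes a system of $r$
blocks regularly, for some prime $r$. Then $|L|\le r(2^{|A|/r-1})^r\le2^{|A|-1}$,
and (b) follows from (b) for the kernel, which has index $r$ and orbits of
length at most $\lambda/r$. If $L$ is intransitive, (a) is immediate. For (b), take
an orbit $O$; use $L^O$ if $i\le|O|$, and otherwise put $O$ into $I$ and use
$L_{(O)}$ on $A\setminus O$.
\end{pf}

We say that a random set is \emph{$\rho$-sparse} if it contains each point with
probability at most $\rho$. We shall use the following consequence of Markov's
inequality.
\begin{quote}
$(\dagger)$ Given a $\rho$-sparse random subset $\Phi$ of $\Sigma$ and a list of
permutations each moving at most $s$ points of $\Sigma$, there is a value of
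$\Phi$ of which at least half of these permutations move at most $2\rho s$
points.
\end{quote}

The next proof uses diagonal subgroups as in~\cite{kps}, together with Bochert's
commutator argument (see~\cite{dm}).

\begin{lemma}\label{strips}
Let $H$ be a permutation group and $m$ a large integer. There are a normal
subgroup $K$ of $H$ with orbits of length at most $m^4$, and a family of disjoint
sets called \emph{strips}, each partitioned into at least $m^3$ \emph{columns},
such that $H$ permutes the strips and the columns, and the following hold.
\begin{enumerate}\itemsep0pt
\item There is a $(2/m)$-sparse random set $\Phi_0$ such that every element of
$H_{(\Phi_0)}$ fixing each column setwise lies in $K$.
\item Any three columns of a strip are permuted cyclically by an element of
$H^*$ whose support is their union.
\end{enumerate}
\end{lemma}

\begin{pf}
In each orbit of length at least $m$, choose an unrefinable chain of block
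systems. Call the blocks of the coarsest system with block size less than $m$
\emph{cells}, and those of the next system \emph{parents}. The stabiliser of a
parent acts primitively on its $d$ cells. The parent is \emph{large} if
$d\ge m^3$, and \emph{giant} if in addition this primitive group contains $A_d$.
The \emph{parts} are the orbits of length less than $m$, the parents which are
not large, and the cells of the large parents. Let $K$ be the kernel of the
action on parts. Let $N$ consist of the elements fixing each parent and each part
outside the giant parents. Both are normal in $H$, and parts have size less
than $m^4$.

On the cells of a giant parent, $N$ induces either the trivial group or a group
containing $A_d$. A subdirect product of non-abelian simple groups is a direct
product of diagonal subgroups, and $\Aut(A_d)=S_d$. So the derived subgroup of
$N/K$ is a direct product of alternating groups $T$, each acting naturally on
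the cells of certain giant parents and trivially on the cells of the others. The
union of the parents belonging to $T$ is a strip. Two of its cells are put in the
same column if they have the same stabiliser in $T$.

(a) Put into $\Phi_0$ a uniformly random point of each parent. For each large
parent which is not giant, take a base of at most $4\sqrt d\log d\le d/m$ cells,
translate it by a random element of the primitive group, and add a random point
of each of these cells. Then $H_{(\Phi_0)}\le N$, and an element of $N$ fixing
every column lies in $K$.

(b) Let $E$ be a minimal subgroup of $N$ mapping onto $T\cong A_d$. Every proper
normal subgroup of $E$ lies in $K$, so every non-trivial quotient of $E$ maps onto
$A_d$; in particular $E$ is perfect. Now $E$ fixes each part outside the strip,
and the composition factors of the group induced there are sections of
$S_{m^3-1}$. Hence $E$ fixes every point outside the strip.

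Similarly, if $Y$ is a set of $m$ columns, a minimal subgroup $E_Y$ of $E$ mapping
onto $\Alt(Y)$ acts trivially on the cells outside $Y$, since these have size less
than $m$. Choose $Y$ and $Y'$ with just one column $y$ in common, and
$\alpha\in E_Y$, $\beta\in E_{Y'}$ both moving $y$. Their supports meet in $y$.
So $[\alpha,\beta]$ induces a $3$-cycle on the columns and has support
$y\cup y^\alpha\cup y^\beta$. Its conjugates under $E$ give the result.
\end{pf}

Let $O$ be an orbit of a permutation group $K$. A \emph{detector} of $O$ is the
centraliser in $K$ of a non-central chief factor of $K^O$. There are at most
$\log(|O|!)\le|O|^2$ detectors of $O$. Each contains $K_{(O)}$, and their
intersection induces $\Fit(K^O)$ on $O$. The \emph{zone} $Z(C)$ of a detector $C$
is the union of the orbits of which it is a detector.

\begin{lemma}\label{zone}
For each detector $C$ there is a non-trivial normal subgroup $M$ of $K$, contained
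in $K^*$ and moving only points of $Z(C)$, whose centraliser in $K$ lies in $C$.
\end{lemma}

\begin{pf}
Choose $M\trianglelefteq K$ minimal subject to containing a chief factor of $K$
with centraliser $C$. By the Jordan--H\"older theorem, every chief factor of $K$
of the form $M/M_0$ has centraliser $C$. None is central, so $M=[M,K]\le K^*$. If
$M$ acts non-trivially on an orbit $O$, we can take $M_0\ge M_{(O)}$, and then $C$
is a detector of $O$.
\end{pf}

\begin{lemma}\label{fit}
Let $H$ be a permutation group such that $H^*$ has motion at least $\mu$. There is
a $\mu^{-1/14}$-sparse random set $\Phi$ such that $H_{(\Phi)}\le\Fit(H)$ always.
\end{lemma}

\begin{pf}
Apply Lemma~\ref{strips} with $m=\lfloor\mu^{1/13}\rfloor$. Form $\Phi$ from
$\Phi_0$, a random point of each column, and a random $K$-orbit in the zone of each
detector of $K$. Then $H_{(\Phi)}$ lies in $K$ and in every detector, hence in
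$\Fit(K)\le\Fit(H)$. A column has at least $\mu/3$ points, by
Lemma~\ref{strips}(b), and a zone contains at least $\mu/m^4$ orbits, by
Lemma~\ref{zone}. So a point is chosen with probability at most
$2/m+3/\mu+m^{12}/\mu\le\mu^{-1/14}$.
\end{pf}

The last lemma depends on the fact that $G$ preserves a two-graph. The splitting
argument in its proof is familiar for vertex-transitive graphs;
compare~\cite{dobson}.

\begin{lemma}\label{small}
Let $D$ be a nilpotent subgroup of $G$ moving only points of a set of size
$s\ge\mu$. Then $|D|\le2^{s/2+o(s)}$. If $g$ has prime order $p$ and normalises
$D$, then $Dg$ contains at most $2^{(1-1/p-1/20)s+o(s)}$ elements of order $p$.
\end{lemma}

\begin{pf}
Let $D_0$ be the stabiliser in $D$ of a point $v$ of the set, so $|D:D_0|\le s$. On
each non-trivial orbit of $D_0$ choose a system of blocks of prime size, and let
$D_1$ be the kernel of the action on all these blocks. Each non-trivial orbit of
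$D_1$ has prime length and $D_1$ acts regularly on it. Collect these orbits into
\emph{bundles} according to the kernel of $D_1$ on them.

If $O$ is an orbit of $D_1$ in a bundle and $O'$ is an orbit outside it, then
$D_1$ is transitive on $O\times O'$. So $\Delta_v$ has all or none of the edges
between $O$ and $O'$. Thus the restriction of an element of $D_1$ to a bundle is
an automorphism of $\Delta_v$, and lies in $G$. It follows that each bundle has at
least $\mu$ points. The group induced on a bundle has order at most the size of
the bundle, so $|D_1|\le2^{s(\log\mu)/\mu}=2^{o(s)}$.

The group $D_0/D_1$ acts faithfully on at most $s/2$ blocks. By
Lemma~\ref{nil}(a) and the Kov\'acs--Robinson bound,
\[|D|\le2^{s/2+o(s)},\qquad k(D)\le s\,|D_1|\,k(D_0/D_1)\le3^{s/4}2^{o(s)}.\]
This suffices for odd $p$. For $p=2$, the number of involutions in
$H=D\langle g\rangle$ is at most the sum of its irreducible character degrees,
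which is at most
\[\sqrt{|H|k(H)}\le2\sqrt{|D|k(D)}\le2^{0.449s+o(s)}.\]
\end{pf}

\section{Automorphisms which move columns}\label{columns}

For the rest of the paper, put
\[m=\lceil(\log n)^2\rceil,\qquad b=m^4,\]
and let $K$, the strips and the columns be given by Lemma~\ref{strips} for $G$ and
$m$. Note that $\log b=O(\log\mu)$. Call $g\in G$ \emph{tame} if it moves at most
$4|\supp(g)|/m$ columns. We shall describe some unlikely events in whose absence
every element of $G\cap\Aut(\Gamma)$ is tame.

Let $\sigma$ be a strip with $d$ columns, each of size $w$. It is \emph{thin} if
$w<m$. For a column $y$ of $\sigma$, let $Q_y$ be the group of elements of $G$
moving only points of $y$, and put $\theta=|Q_y|2^{-w}$. This depends only on
$\sigma$.

\begin{lemma}\label{col}
Let $y$ and $z$ be distinct columns of a thin strip.
\begin{enumerate}\itemsep0pt
\item Some $\tau_{yz}\in G$ interchanges $y$ and $z$ and has support $y\cup z$. In
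particular, $w\ge\mu/2$.
\item If $g,h\in G$ agree on $z$ and $y^g=y^h$, then $gh^{-1}$ agrees on $y$ with
an element of $Q_y$.
\item If $Q_y\ne1$, then $\theta\le2^{-\mu+o(\mu)}$.
\end{enumerate}
\end{lemma}

\begin{pf}
Suppose that $f\in G$ moves only points in at most four columns of the strip, and
that $I$ is an $f$-invariant union of some of these columns. We claim that the
restriction of $f$ to $I$ lies in $G$. Given a triple of vertices,
Lemma~\ref{strips}(b) provides an element of $G_{(I)}$ carrying the remaining
columns to columns which miss the triple. The corresponding conjugate of $f$
agrees on the triple with the restriction, and the claim follows by $3$-closure.

(a) Apply the claim to a product of two elements from Lemma~\ref{strips}(b)
inducing a double transposition $(y\,z)(y'\,z')$.

(b) Put $f=gh^{-1}$ and $\tau=\tau_{yz}$. Then $f\tau^{-1}f^{-1}\tau$ moves only
points of $y\cup z$ and agrees with $f$ on $y$. Apply the claim with $I=y$.

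(c) Here $\mu\le w<m$. By Lemma~\ref{fit}, the pointwise stabiliser of some set of
at most $\mu^{-1/14}w$ points lies in $\Fit(Q_y)$, so
$|Q_y:\Fit(Q_y)|\le2^{o(w)}$. Any $w-\mu+1$ points of $y$ form a base for $Q_y$.
So Lemmas~\ref{nil}(b) and~\ref{small} give
\[|\Fit(Q_y)|\le\min\{w2^{w-\mu+1},\,2^{w/2+o(w)}\}.\]
Use the first bound if $w\le3\mu$, and the second otherwise.
\end{pf}

Call a thin strip \emph{critical} if $d\theta\ge n^{-1/3}$. By~(\ref{range}) and
Lemma~\ref{col}, a critical strip has $Q_y=1$ and
\begin{equation}\label{crit}
d\theta\le\frac{n}{w2^w}\le\frac{2n}{\mu2^{\mu/2}}\le2^{-19}.
\end{equation}
We define two kinds of event.
\begin{itemize}
\item For distinct columns $y,y'$ of a thin strip, $\cE_1(y,y')$ is the event that,
for some $g\in Q_y\tau_{yy'}$, the function (\ref{test}) vanishes on $y$. It depends
only on $X\cap(y\cup y')$ and has probability at most $\theta$.
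\item For thin strips $\sigma,\sigma'$ in the same $G$-orbit (possibly equal),
$\cE_2(\sigma,\sigma')$ is the event that, for some $g\in G$ with
$\sigma^g=\sigma'$, the function (\ref{test}) is constant on $\sigma$ and the
following holds. If $\sigma$ is not critical, $g$ moves more than
$2\lceil d/m\rceil$ columns of $\sigma$; if $\sigma$ is critical, $g$ fixes no
column of $\sigma$ pointwise. This event depends only on
$X\cap(\sigma\cup\sigma')$.
\end{itemize}

\begin{lemma}\label{e2}
The probability of $\cE_2(\sigma,\sigma')$ is at most $2^{-d/20}$ if $\sigma$ is
critical, and at most $2^{-d/m}$ otherwise.
\end{lemma}

\begin{pf}
Fix a column $z$ of $\sigma$, and normalise $a_g$ at a point of $z$. There are at
most $2nm^m$ choices for $g|_z$ and the constant value of (\ref{test}); fix one.
Then the condition at $x$ depends on $g$ only through $x^g$. By
Lemma~\ref{col}(b), for each column $y\ne z$ there are at most $d|Q_y|$
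possibilities for $g|_y$.

If $g$ moves more than $2j$ columns of $\sigma$, we can choose $j$ of them,
different from $z$, which include no complete cycle of $g$ on the columns. The $jw$
conditions on these columns are independent. So the probability that such a $g$
exists is at most $\binom dj(d\theta)^j$.

If $\sigma$ is not critical, take $j=\lceil d/m\rceil\ge m^2$. We obtain the bound
$2nm^m(\mathrm{e}mn^{-1/3})^j\le2^{-j}$.

If $\sigma$ is critical, take $j=\lceil d/8\rceil$; then
$\binom dj(d\theta)^j\le2^{-d}$ by~(\ref{crit}). An element $g$ moving at most $2j$
columns fixes at least $0.7d$ columns $y\ne z$ setwise. As $Q_y=1$, there is at
most one possibility for the permutation induced on $y$, and it is required not to
be the identity. So the conditions on $y$ hold with probability at most $1/2$,
independently for different $y$. By Hoeffding's inequality they hold for $0.7d$
columns with probability at most $\exp(-0.08d)$. Finally,
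$2nm^m(2^{-d}+\exp(-0.08d))\le2^{-d/20}$, since $d\ge m^3$.
\end{pf}

\begin{lemma}\label{tame}
If no event $\cE_1$ or $\cE_2$ occurs, every $g\in G\cap\Aut(\Gamma)$ is tame.
\end{lemma}

\begin{pf}
Suppose that $g$ moves a column $y$ of a thin strip $\sigma$. If $g$ fixed a column
of $\sigma$ pointwise, then $g$ would agree on $y$ with an element of
$Q_y\tau_{yy^g}$, by Lemma~\ref{col}(b), and $\cE_1(y,y^g)$ would occur. So $g$ moves
at least $d$ points of $\sigma$. Since $\cE_2(\sigma,\sigma^g)$ does not occur,
$\sigma$ is not critical and $g$ moves at most $4d/m$ of its columns. In a strip
which is not thin, each moved column consists of at least $m$ moved points.
\end{pf}

\section{Counting tame automorphisms}\label{counting}

Put $\delta=1/1000$. This section is devoted to the following bound, in which the
absence of a factor depending on $n$ is the essential point.

\begin{prop}\label{count}
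Let $u$ be a vertex, $p$ a prime and $s\ge\mu$. The number of tame basic elements
of order $p$, whose support has size $s$ and contains $u$, is at most
\[2^{(1-1/p)s-\max\{\delta s,\,\mu/4\}+o(s)}.\]
\end{prop}

Let $\cA$ be the set of these elements. We may divide $\cA$ into $2^{o(s)}$ subsets
and treat each separately; we do so three times. Throughout the section,
``orbit'' and ``detector'' refer to $K$. Put $F_O=\Fit(K^O)$, and let $F$ be the
direct product of the groups $F_O$ over all orbits $O$. This is a nilpotent
permutation group on $\Omega$, normalised by $G$ but not necessarily contained in
it. Steps 1--4 determine an element of $\cA$ locally modulo $F$, and Steps 5 and 6
count the remaining possibilities.

\paragraph{Step 1: the coset of $K$.}
Choose one member of $\cA$ from each coset of $K$ meeting $\cA$. By $(\dagger)$,
there is a value of $\Phi_0$ of which half of these elements move at most $4s/m$
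points. They also move at most $4s/m$ columns. By Lemma~\ref{strips}(a), they are
distinguished by their effect on $\Phi_0$ and on the columns. So there are at most
$2(n^2+1)^{8s/m}=2^{o(s)}$ cosets, and we may assume that $\cA$ lies in one of
them.

\paragraph{Step 2: long detectors.}
A detector is \emph{long} if its zone contains at least $b^4$ orbits, and
\emph{short} otherwise. Let $g\in\cA$. For each long detector $C$ such that $g$
moves points in at least half of the orbits in $Z(C)$, record one orbit in $Z(C)$
and the restriction of $g$ to it. Each orbit has at most $b^2$ detectors, so there
are at most $2s/b^2$ such $C$. Hence there are at most
$(n^{b+1}+1)^{2s/b^2}=2^{o(s)}$ records, and we may assume that all members of $\cA$
have the same record.

Now if $g,h\in\cA$ and $C$ is long, then $g$ and $h$ agree on some orbit in $Z(C)$:
either a recorded one, or one which both fix pointwise. So $hg^{-1}\in C$.

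\paragraph{Step 3: short detectors.}
A short detector $C$ is \emph{active} for $g$ if $g$ moves at least $\mu/4$ points
of $Z(C)$. Suppose that $C$ is active for neither $g$ nor $h$, and put $f=hg^{-1}$.
Then $f$ moves fewer than $\mu/2$ points of $Z(C)$. With $M$ as in
Lemma~\ref{zone} and $\alpha\in M$, the commutator $[f,\alpha]=f^{-1}f^\alpha$ lies in
$M$ and moves fewer than $\mu$ points, so it is trivial. Hence $hg^{-1}\in C$ in this
case too.

Join two orbits if they have a short detector in common. This graph has valency at
most $b^6$. For each $g\in\cA$, choose a maximal family of pairwise disjoint zones
of active detectors, and an orbit, called a \emph{centre}, in each of these zones.
Take the union of the balls of radius $2$ about the centres. Its connected
components, regarded as subsets of $\Omega$, are the \emph{clusters} of $g$.

By maximality, the zone of each active detector lies within one cluster. A cluster
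$Y$ containing $t$ points of $\supp(g)$ has at most $4t/\mu$ centres, so $t\ge\mu/4$
and $|Y|\le tb^{13}$. The \emph{type} of the cluster consists of $Y$, $t$ and the sets
of maps $F_O\,g|_O$ for the orbits $O\subseteq Y$.

\begin{lemma}\label{types}
\begin{enumerate}\itemsep0pt
\item If $g,h\in\cA$ and the orbit $O$ lies in no cluster of either, then
$F_O\,g|_O=F_O\,h|_O$.
\item For given $O$ and $t$, the members of $\cA$ have in all at most $2^{o(t)}$ types
of cluster with $O\subseteq Y$ and with this value of $t$.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Every detector of $O$ is long or is active for neither element, so contains
$hg^{-1}$.

(b) The centres of $Y$, together with $O$, form a connected set in the graph joining
orbits at distance at most $5$. In a graph of valency at most $\kappa$, at most
$(\mathrm{e}\kappa)^i$ connected sets of size $i+1$ contain a given vertex. So there
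are $b^{O(t/\mu)}=2^{o(t)}$ possibilities for $Y$; fix one.

Let $L$ be the intersection of $K$ with all detectors whose zones meet both $Y$ and
its complement. If $Y$ is a cluster of both $g$ and $h$, then these detectors are
long or are active for neither, so $hg^{-1}\in L$.

We claim that $(L^Y)^*$ has motion at least $\mu$. Put $L_1=L_{(Y)}$ and
$L_2=L_{(\Omega\setminus Y)}$. A chief factor of $K$ between $L_1L_2$ and $L$ is
$K$-isomorphic to a chief factor of $K^{O'}$ for some orbit $O'$ inside $Y$, and also
for some orbit outside $Y$. By the definition of $L$, it is centralised by $L$. Thus
$L/L_1L_2$ is nilpotent, and every element of $(L^Y)^*$ is induced by an element of
$L_2$. This proves the claim.

Lemma~\ref{fit} now gives a $\rho$-sparse random set $\Phi\subseteq Y$, with
$\rho=\mu^{-1/14}$. If $g$ and $h$ as above agree on $\Phi$, then $hg^{-1}$ induces an
element of $\Fit(L^Y)\le\Fit(K^Y)$, so they give the same type. By Step 1, each
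point has at most $b$ possible images. Applying $(\dagger)$ to one representative
of each type, we find that the number of types is at most
\[2\sum_{i\le2\rho t}\binom{tb^{13}}{i}b^i\le(b/\rho)^{O(\rho t)}=2^{o(t)}.\]
\end{pf}

\paragraph{Step 4: exploring the support.}
We divide the support of each $g\in\cA$ into $g$-invariant \emph{generations}
$U_0,U_1,\ldots$, and write $R_k=U_0\cup\cdots\cup U_k$. If $s=n$, we simply take
$U_0=\Omega$. Suppose that $s<n$. Fix an ordering of $\Omega$, let $v$ be the first
fixed point of $g$, and let $\Delta=\Delta_v$, so $g\in\Aut(\Delta)$. Each generation
will be partitioned into \emph{classes}, which $g$ permutes in cycles of length $p$.

Let $O$ be the orbit containing $u$. If $O^g\ne O$, the classes of $U_0$ are the $p$
images of $O$ under $\langle g\rangle$. Otherwise, let $P$ be the group generated by
$F_O$ and $g|_O$. Take an unrefinable chain of blocks of $P$ from $\{u\}$ to $u^P$,
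depending only on $P$ and $u$. Let $B$ be its first member containing $u^g$, and $A$
the preceding member. The classes of $U_0$ are the $p$ images of $A$ under
$\langle g\rangle$. The stabiliser of $B$ in $P$ acts primitively on the images of $A$
within $B$. Its intersection with $F_O$ is nilpotent and normal, so acts
semiregularly on them. Hence, in either case, the classes of $U_0$ and the way $g$
permutes them are determined by $F_O\,g|_O$ and $u^g$.

Given $R_k$, let $U_{k+1}$ be the set of vertices outside $R_k$ whose
$\Delta$-neighbourhood in $R_k$ is not $g$-invariant. Put two of them in the same
class if they have the same neighbourhood in $R_k$. Then $g$ permutes these classes
and fixes none of them, so $U_{k+1}\subseteq\supp(g)$. The classes and the way $g$
permutes them are determined by $g|_{R_k}$. If $U_{k+1}$ is empty, then $g|_{R_k}$,
extended by the identity, is an automorphism of $\Delta$ and lies in $G$. Since $g$ is
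basic, this means that $R_k=\supp(g)$, and we stop.

List $\supp(g)$ beginning with $u$, then the rest of $U_0$, then $U_1,U_2,\ldots$,
each in the fixed order. The \emph{code} of $g$ consists of $v$ (if $s<n$), $u^g$,
and the following three numbers for each cluster of $g$: the position in the list
of its first point; its value of $t$; and the index of its type among those allowed
by Lemma~\ref{types}(b) for $t$ and the orbit of that point. There are at most
$4s/\mu$ clusters, and the values of $t$ sum to at most $s$. So the number of codes
is at most
\[(s+1)\,b\,\Biggl(\sum_{i\le4s/\mu}\binom si\Biggr)^22^{o(s)}=2^{o(s)}.\]
We may therefore assume that all members of $\cA$ have the same code.

Suppose that the lists of $g$ and $h$ have a common initial segment. By induction
along this segment, the two lists enter the same clusters, of the same types, at
the same positions. By Lemma~\ref{types}(a), $F_O\,g|_O=F_O\,h|_O$ for every orbit $O$
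meeting the segment. In particular, all members of $\cA$ have the same $U_0$, with the
same classes permuted in the same way. Moreover:
\begin{quote}
$(*)$ if $g,h\in\cA$ have the same $U_0,\ldots,U_k$, then $hg^{-1}$ agrees on $R_k$
with an element of $F$.
\end{quote}
So, once $U_0,\ldots,U_k$ and the image of a non-empty set $A\subseteq R_k$ are known,
there are at most $2^{|A|-1}$ possibilities for $g|_A$, by Lemma~\ref{nil}(a). Since
$g^p=1$, the restriction of $g$ to a cycle of $p$ classes is determined by its
restrictions to $p-1$ of them. Thus, if each class has size $a$, the number of
possibilities on this cycle is at most
\begin{equation}\label{cycle}
2^{(p-1)(a-1)}=2^{(1-1/p)pa-(p-1)}.
\end{equation}

\paragraph{Step 5: saving $\delta s$.}
Say that a vertex \emph{splits} a cycle of $g$ if it is adjacent in $\Delta$ to some
but not all of its points. Each vertex of $U_{k+1}$ splits a cycle in $U_k$, since its
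neighbourhood in the earlier generations is $g$-invariant. Choose a minimal union
$W_k$ of cycles in $U_k$ such that each vertex of $U_{k+1}$ splits one of them; for the
last generation, $W_k=\emptyset$. Put $\omega(g)=\sum_k|W_k|$.

First consider the elements with $\omega(g)\ge2\delta s$. By minimality, each cycle in
$W_k$ is split by a vertex of $U_{k+1}$ which splits no other cycle in $W_k$. Vertices
in the same cycle of classes split the same cycles in $W_k$. So $U_{k+1}$ consists of
at least $|W_k|/p$ cycles of classes. Reveal $g$ one cycle of classes at a time,
generation by generation. By~(\ref{cycle}), the product of the numbers of
possibilities met on the way to $g$ is at most
\[2^{(1-1/p)s-(1-1/p)\omega(g)}\le2^{(1-1/p-\delta)s}.\]
In any rooted tree, the reciprocals of these products sum to $1$ over the leaves. So
there are at most $2^{(1-1/p-\delta)s}$ such elements.

Now consider the elements with $\omega(g)<2\delta s$, which include all of $\cA$ if
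$s=n$. The set $U_{k+1}$ is determined by $R_k$ and $g|_{W_k}$. Given $U_0,\ldots,U_k$
and $W_k$, there are at most $2^{|W_k|}$ possibilities for $g|_{W_k}$, by $(*)$. The
sets $W_k$ can be specified by their positions in the list. So the number of sequences
$(U_0,U_1,\ldots)$ which occur is at most
\[2^{2\delta s}\sum_{i\le2\delta s}\binom si\le2^{s/40}.\]
Suppose that $g$ and $h$ have the same sequence, with union $U$. By $(*)$, $hg^{-1}$ lies
in $D=(K\cap F)_{(\Omega\setminus U)}$. This is a nilpotent subgroup of $G$ normalised by
$g$. By Lemma~\ref{small}, each sequence arises from at most
$2^{(1-1/p-1/20)s+o(s)}$ elements.

Combining the two cases gives $|\cA|\le2^{(1-1/p-\delta)s+o(s)}$.

\paragraph{Step 6: saving $\mu/4$.}
If $s=n$ then $\delta s\ge\mu/4$, so suppose that $s<n$. Put
$r=\lfloor s-\mu/2\rfloor+1$. Two members of $\cA$ which agree on $r$ points of their
supports differ on at most $2(s-r)<\mu$ points, and so are equal. It is therefore
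enough to reveal $g$ on $r$ points of its support.

Reveal cycles of classes as before, stopping when the next cycle $A_1,\ldots,A_p$ would
bring the number of revealed points to $r$ or more. If $r_0$ points have been revealed,
the product of the numbers of possibilities so far is at most $2^{(1-1/p)r_0}$. Put
$r_1=r-r_0$.

If $p\le\sqrt s$, put $i=\lceil r_1/p\rceil$. Choose an $i$-subset $I$ of $A_1$ by applying
Lemma~\ref{nil}(b) to the group induced on $A_1$ by its stabiliser in $F$. Reveal $g$
successively on $I,I^g,\ldots,I^{g^{p-2}}$. By $(*)$, and since $g$ normalises $F$, there
are at most $s2^i$ possibilities each time. This determines $g$ on $pi\ge r_1$ new points,
and $(s2^i)^{p-1}\le2^{(1-1/p)r_1+o(s)}$.

If $p>\sqrt s$, reveal $g$ on $r_1$ points made up of whole classes $A_1,A_2,\ldots$ and a
subset of one further class, chosen by Lemma~\ref{nil}(b). There are at most
$s2^{r_1}\le2^{(1-1/p)r_1+o(s)}$ possibilities.

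In both cases $|\cA|\le2^{(1-1/p)r+o(s)}\le2^{(1-1/p)s-\mu/4+o(s)}$. This completes the
proof of Proposition~\ref{count}.\hfill$\Box$

\section{Completing the proof}\label{finish}

For each tame basic element $g$, let $\cE_3(g)$ be the event that $g\in\Aut(\Gamma)$. By
Lemmas~\ref{basic} and~\ref{tame}, if no event $\cE_1$, $\cE_2$ or $\cE_3$ occurs, then
$G\cap\Aut(\Gamma)=1$. An element of prime order $p$ moving $s$ points has $p\le s$. So
Lemma~\ref{basic} and Proposition~\ref{count} give, for each vertex $u$,
\begin{equation}\label{local}
\sum_{\substack{u\in\supp(g)\\|\supp(g)|=s}}\Pr(\cE_3(g))\le2^{-\max\{\delta s,\,\mu/4\}+o(s)}.
\end{equation}

\paragraph{Proof of Theorem~\ref{main}(b).}
Take $\mu=\lceil(4+\varepsilon)\log n\rceil$. By Lemma~\ref{col}, every thin strip has
$\theta\le2^{-\mu/2}$, so the events $\cE_1$ have total probability at most
$n^22^{-\mu/2}\le n^{-\varepsilon/2}$. By Lemma~\ref{e2}, the events $\cE_2$ have total
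probability at most $n^22^{-m^2}$.

In~(\ref{local}), the terms with $s\le\mu/\delta$ sum to at most $2^{-\mu/4+o(\mu)}$, and
the others to $O(2^{-\mu/2})$. So the events $\cE_3$ have total probability at most
$n2^{-\mu/4+o(\mu)}\le n^{-\varepsilon/4+o(1)}$. The sum of the three bounds is less than
$n^{-\varepsilon/5}$ for large $n$.\hfill$\Box$

\paragraph{Proof of Theorem~\ref{main}(a).}
Take $\mu$ as small as~(\ref{range}) allows. We use the Lov\'asz Local Lemma~\cite{as}:
events determined by independent variables can all be avoided if there are numbers
$x_\cE\in[0,1)$ with $\Pr(\cE)\le x_\cE\prod(1-x_{\cE'})$, the product being over the other
events $\cE'$ sharing a variable with $\cE$.

Put $\eta=10^{-4}$. For each column $y$ of a critical strip, regard $X\cap y$ as a single
variable of weight $\eta$. For each remaining vertex $u$, regard $X(u)$ as a variable of
weight $m^{-3}$. Let $\wt(\cE)$ be the total weight of the variables on which $\cE$ depends,
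and put $x_\cE=\Pr(\cE)\exp(2\wt(\cE))$. It is enough to show that, for each variable $V$,
\begin{equation}\label{lll}
\sum_{\cE\text{ depends on }V}x_\cE\le\wt(V).
\end{equation}
Indeed, this gives $x_\cE\le1/2$ and
$\prod(1-x_{\cE'})\ge\exp(-2\sum x_{\cE'})\ge\exp(-2\wt(\cE))$. We check that each kind of
event contributes at most $\wt(V)/3$ to~(\ref{lll}).

At most $2d$ events $\cE_1$ depend on $V$. In a critical strip they contribute at most
$2d\theta\exp(4\eta)\le\eta/3$, by~(\ref{crit}). In any other thin strip they contribute
at most $2n^{-1/3}\exp(4/m^2)\le m^{-3}/3$.

At most $2n$ events $\cE_2$ depend on $V$. By Lemma~\ref{e2}, each has $x_\cE$ at most
$2^{-d/20}\exp(4\eta d)$ in the critical case and $2^{-d/m}\exp(4d/m^2)$ otherwise. Since
$d\ge m^3$, they contribute at most $2n2^{-m^2/2}\le m^{-3}/3$.

Finally, $V$ involves fewer than $m$ vertices, and $\wt(\cE_3(g))\le\eta|\supp(g)|$.
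By~(\ref{local}), the events $\cE_3$ contribute at most
\[m\sum_{s\ge\mu}2^{-\delta s+o(s)}\exp(2\eta s)\le m2^{-\delta\mu/2}\le m^{-3}/3.\]
So all the events can be avoided.\hfill$\Box$

\paragraph{Proof of Corollary~\ref{colour}.}
Add an isolated vertex $v$ to $\Delta$ to obtain $\Gamma_0$, and let $G$ be the stabiliser
of $v$ in the automorphism group of its switching class. Then $G=\Aut(\Delta)$. If $\Gamma$
is obtained by switching with respect to a set $X$ not containing $v$, then
$G\cap\Aut(\Gamma)$ is the stabiliser of $X$ in $G$. Both proofs above apply to this group
$G$, with $n+1$ in place of $n$ and $\varepsilon/2$ in place of $\varepsilon$.\hfill$\Box$

\medskip

We have not determined the best additive constant in Theorem~\ref{main}(a), which lies
between $0$ and $40$, or the second-order term in~(b).

\end{document}
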